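\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\title[Stable homology of complex braid groups via a branched cover]
{Stable homology of complex braid groups\\ via a branched cover of the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{athm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\Tel}{\mathrm{Tel}}
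\DeclareMathOperator{\Log}{Log}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Bianchi, Callegaro, Caputi and
Salvatore that determines the quillenizations of the stable complex braid
groups $B(e,e,\infty)$ and $B(de,e,\infty)$, together with its refinement to
modules over the braid monoid. Both families are obtained from one homotopy
pullback of the $e$-fold cyclic branched cover of $S^3$. The proof needs no
homology computation, and no scanning theorem other than Segal's for the
classical braid groups.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the stable homology of the complex braid groups
$B(de,e,n)$, which include the Artin groups of types $C$ and $D$. The homology
of these Artin groups was found by Goryunov \cite{Gor78}, and has recently been
recomputed algebraically by Weinstein \cite{Wei26}; for general $d$ and $e$ see
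Callegaro and Marin \cite{CM14}. Fuchs \cite{Fuc74} announced a description of
the quillenization (plus construction) of the stable classifying spaces in types
$C$ and $D$, and Vershinin \cite{Ver99} proved it in type $C$. Bianchi,
Callegaro, Caputi and Salvatore \cite{BCCS} then settled type $D$, as the case
$e=2$ of the following result.

\begin{athm}[\cite{BCCS}]\label{thm:1}
Let $e\ge1$ and $d\ge2$. Then
\[
\bB B(e,e,\infty)^+\simeq\Omega^2S^3\times\fib(S^3\xrightarrow{e}S^3)
\quad\text{and}\quad
\bB B(de,e,\infty)^+\simeq\Omega^2S^3\times\Omega S^2,
\]
where $\fib(S^3\xrightarrow{e}S^3)$ is the homotopy fiber of a map of degree $e$.
\end{athm}

Our aim is a simpler proof of Theorem \ref{thm:1} and of the two finer
statements from which it is deduced in \cite{BCCS}.

\begin{notation}
Let $\A$ be the braid monoid, and let $\D(e)$ and $\D^*(e)$ be the right
$\A$-modules assembled from the classifying spaces of the groups $B(e,e,n)$ and
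$B(2e,e,n)$; models are given in Section \ref{sec:modules}. We write
$G=\Omega\bB\A$ for the group completion of $\A$. The \emph{localization} and
the \emph{homotopy orbits} of a right $\A$-module $M$ are the bar constructions
\[
L_\A(M)=\bB(M,\A,G),\qquad M_h=\bB(M,\A,*).
\]
\end{notation}

\begin{athm}[\cite{BCCS}]\label{thm:2}
For $e\ge1$, the right $G$-module $L_\A(\D(e))$ is equivalent to
$G\times\fib(S^3\xrightarrow{e}S^3)$, with trivial action on the second factor.
\end{athm}

\begin{athm}[\cite{BCCS}]\label{thm:3}
For $e\ge1$, the right $G$-module $L_\A(\D^*(e))$ is equivalent to
$G\times\Omega S^2\langle e\rangle$, with trivial action on the second factor.
Here $\Omega S^2\langle e\rangle$ is the connected $e$-fold cover of
$\Omega S^2$.
\end{athm}

All three theorems reduce formally to the identification of $\D(e)_h$ and
$\D^*(e)_h$. To carry this out, the proof in \cite{BCCS}, which is the only one
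known to us, makes $\D^*(e)$ into a monoid. It finds the group completion of this
monoid from McDuff's scanning theorem for the annulus and an argument with Segal
spaces, and presents $\D(e)$ as a pushout of $\D^*(e)$-modules. The outcome is
the fiber of a self-map of $S^3$, whose degree is finally read off from a
computation of $H_2$ in \cite{CM14}.

We need none of these steps. The space $\D(1)_h$ is contractible, and we write
down a map $\D(1)_h\to\bC^2\setminus\{0\}$ along which the branched cover
$(w_1,w_2)\mapsto(w_1^e,w_2)$ pulls back to $\D(e)_h$. The whole proof consists
in checking, on two coordinate charts, that this is a homotopy pullback. The one
geometric input is that adding a point near the origin is a self-equivalence of
$\D^*(1)_h$, which we see by cutting the plane along rays
(Lemma \ref{lem:rays}).

Several ideas are borrowed. The module structures, the formal reduction
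(reproved in Section \ref{sec:loc}) and the decomposition of $\D(e)$ according
to the point nearest to the origin come from \cite[Sections 2 and 3]{BCCS}. Our
map to $\bC^2\setminus\{0\}$ is a cut-off version of the value and derivative of
a polynomial at $0$. This jet map is classical, see \cite{GKY99}; it appears with
the branched cover in a conjecture in \cite[Section 5]{BCCS}, which we neither use
nor address. Gluing homotopy fibers along maps that add points goes back to Dold
and Thom \cite{DT58} and McDuff \cite{McD75}, and cutting configurations along
walls to Segal \cite{Seg73}.

\subsection*{Conventions}
An equivalence is a weak homotopy equivalence, and a square is \emph{cartesian}
if it is a homotopy pullback. Bar constructions of topological modules are fat
realizations, so they preserve equivalences. Section \ref{sec:loc} takes place in
the $\infty$-category of spaces; Section \ref{sec:modules} and
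Propositions \ref{prop:charts} and \ref{prop:orbits} concern actual
topological spaces.

\section{Preliminaries and background}

\subsection{Configuration spaces}\label{sec:conf}
For $Y\subseteq\bC$ let $\Conf(Y)=\coprod_{n\ge0}\Conf_n(Y)$ be the space of
finite subsets of $Y$. An embedding of an open disc in $\bC$ is isotopic to a
homeomorphism, and so induces an equivalence of configuration spaces. Put
\[
\Conf_n(e)=\Big\{(\bz,y)\in\Conf_n(\bC)\times\bC\ \Big|\ y^e=\prod_{z\in\bz}z\Big\},
\]
and let $\Conf_n^*(e)$ be the subspace where $y\ne0$. For $n\ge1$ the map
$x\mapsto(\{x_1^{de},\dots,x_n^{de}\},(x_1\cdots x_n)^d)$ identifies the space of
regular orbits of the reflection group $G(de,e,n)$ with $\Conf_n(e)$ if $d=1$,
and with $\Conf_n^*(e)$ if $d\ge2$. This space is aspherical, and its fundamental
group is by definition $B(de,e,n)$; see \cite{Nak83,BMR98}. The space
$\bB B(de,e,\infty)$ is the homotopy colimit over $n$ along the maps that add a
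point far to the right.

\subsection{Localization of modules}\label{sec:loc}
The monoid $\A\simeq\Conf(\bC)$ is homotopy commutative, with $\pi_0\A=\bN$.
Segal \cite{Seg73} proved that $G\simeq\Omega^2S^2$, so each component of $G$ is
equivalent to $\Omega^2S^3$.

A map is \emph{acyclic} if it is a homology isomorphism for all local
coefficients on the target, or equivalently if its homotopy fibers have the
homology of a point. An acyclic map of connected spaces is the plus construction
with respect to its kernel on $\pi_1$, which is perfect \cite{HH79}. If the
target has abelian fundamental group, this kernel contains every perfect
subgroup, so the map is the quillenization.

Let $\Tel(M)$ be the telescope of right multiplication on $M$ by a fixed
one-point configuration. The group-completion theorem for homotopy commutative
monoids \cite{MS76,RW13} says that the map of left $\A$-modules
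$\Tel(\A)\to\Tel(G)\simeq G$ is acyclic.

\begin{lemma}\label{lem:formal}
Let $M$ be a right $\A$-module.
\begin{enumerate}
\item There is an acyclic map $\Tel(M)\to L_\A(M)$.
\item If there is a module map $M\to\A$, then $L_\A(M)\simeq G\times M_h$ as
right $G$-modules, with trivial action on $M_h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The maps $M\times\A^p\times\Tel(\A)\to M\times\A^p\times\Tel(G)$ are acyclic.
By the skeletal spectral sequence, so is their realization
\[
\Tel(M)\simeq\bB(M,\A,\Tel(\A))\longrightarrow\bB(M,\A,\Tel(G))\simeq L_\A(M).
\]

(2) The maps $M\to\A$ and $G\to*$ give a map of right $G$-modules
\[
\bB(M,\A,G)\longrightarrow\bB(\A,\A,G)\times\bB(M,\A,*)\simeq G\times M_h.
\]
On homotopy $G$-orbits it induces the identity of $M_h$. As $G$ is group-like,
any $G$-module $K$ is the homotopy fiber of $\bB(K,G,*)\to\bB G$
\cite[Theorem 7.6]{May75}. Hence the map is an equivalence.
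\end{proof}

\subsection{Gluing over open covers}
We use two standard facts about a continuous map $f\colon Y\to Z$.
\begin{enumerate}
\item[(G1)] Suppose that $Z$ has an open cover, closed under finite
intersections, such that $f^{-1}O\to O$ is an equivalence for each member $O$.
Then $f$ is an equivalence \cite[Theorem 6]{McC66}.
\item[(G2)] For open sets $O'\subseteq O\subseteq Z$, let $[O',O]$ be the square
formed by $f^{-1}O'\subseteq f^{-1}O$ over $O'\subseteq O$. If $Z=U\cup V$ with
$U,V$ open, and $[U\cap V,U]$ and $[U\cap V,V]$ are cartesian, then $[U,Z]$ is
cartesian. This is Mather's first cube theorem \cite{Mat76}, applied to the
homotopy pushouts $Z=U\cup V$ and $Y=f^{-1}U\cup f^{-1}V$.
\end{enumerate}

\section{The modules and their map to the 3-sphere}\label{sec:modules}
We use the models of \cite[Section 3]{BCCS}. Let $\tau_t(z)=z+tz/|z|$. The monoid
$\A$ consists of the pairs $(\bz,t)$ with $t\ge0$ and
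$\bz\subset\{\Re z>0,\ |z|<t\}$ finite, with product
\[
(\bz,t)(\bz',t')=(\bz\cup\tau_t\bz',\,t+t').
\]
The module $\D(e)$ consists of the triples $(\bz,y,t)$ with
$(\bz,y)\in\coprod_n\Conf_n(e)$, $t\ge2$ and $\bz\subset\{|z|<t\}$. The monoid
acts on $(\bz,t)$ by the same formula, and each new point $z$ multiplies $y$ by
$\exp(\Log(z)/e)$, where $\Log$ is the principal logarithm. The submodule where
$y\ne0$ is $\D^*(e)$. Forgetting $t$ is an equivalence. In particular the
condition $t\ge2$, which is absent from \cite{BCCS}, is harmless. It ensures that
all new points lie in
\[
H=\{z\in\bC\mid\Re z\ge0,\ |z|\ge2\}.
\]
For $e=1$ we omit $y$. Acting on $(\emptyset,2)$ gives an equivalence of modules
$\A\to\D(1)$. Therefore $\D(1)_h\simeq\A_h$ is contractible.

A map out of a module $M$ is \emph{invariant} if it is unchanged by the action.
It then extends to $M_h$, and we give the extension the same name. If a subset
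$M'\subseteq M$ is open (or closed), and $m\cdot a\in M'$ exactly when $m\in M'$,
then $M'_h$ is an open (or closed) subspace of $M_h$. Also
$(M\times Y)_h=M_h\times Y$ if $Y$ is locally compact with trivial action.

\begin{definition}
Fix a continuous function $\ell\colon\bC\to\bC$ equal to $0$ on $\{|z|\le1\}$ and
to $\Log$ on $H$. For $\bz\in\Conf(\bC)$ put
\begin{gather*}
c(\bz)=\prod_{z\in\bz}z\exp(-\ell(z)),\qquad
\delta(\bz)=\min\big(\{1\}\cup\{|z|:z\in\bz\}\big),\\
b(\bz)=\sum_{z\in\bz}\max\big(0,\ \delta(\bz\setminus z)-|z|\big)\,c(\bz\setminus z).
\end{gather*}
\end{definition}

These functions are continuous. They do not change when a point of $H$ is added,
so they are invariant on $\D(1)$. The term of $b$ indexed by $z$ is nonzero
exactly when $|z|<\delta(\bz\setminus z)$, and this holds for at most one $z$.
If $c(\bz)=0$, then $0\in\bz$ and it holds for $z=0$. Thus we obtain a map
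\[
j=(c,b)\colon X\longrightarrow W,\qquad\text{where}\quad
X=\D(1)_h\simeq*,\quad W=\bC^2\setminus\{0\}\simeq S^3.
\]

On $\D(e)$ we replace $y$ by the coordinate
$\eta=y\prod_{z\in\bz}\exp(-\ell(z)/e)$. It is invariant, and the equation for
$y$ becomes $\eta^e=c(\bz)$. Hence $X_e:=\D(e)_h$ is the subspace
$\{\eta^e=c\}$ of $X\times\bC$. In other words, we have a strict pullback square
\begin{equation}\label{eq:square}
\begin{tikzcd}
X_e\ar[r,"j_e"]\ar[d]&W\ar[d,"q"]\\
X\ar[r,"j"]&W
\end{tikzcd}
\qquad j_e=(\eta,b),\quad q(w_1,w_2)=(w_1^e,w_2).
\end{equation}
The map $q$ has degree $e$. We cover $W$ by $U=\bC^*\times\bC$ and
$V=\bC\times\bC^*$, and set
\[
X_e^*=j_e^{-1}U=\D^*(e)_h,\qquad N_e=j_e^{-1}V,\qquad N_e^*=X_e^*\cap N_e,
\]
dropping the index when $e=1$. Since $q\colon U\to U$ is a covering map, so is
$X_e^*\to X^*$.

\begin{definition}
For $v\in\bC$, let $\lambda_v\colon\D^*(1)\to\D(1)$ be the module map that adds
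to $\bz$ the point $\delta(\bz)\,v/(1+|v|)$.
\end{definition}

A configuration has $b\ne0$ exactly when it arises from some
$\bz\in\Conf(\bC^*)$ by adding a point of modulus less than $\delta(\bz)$, and
this point is then the unique one nearest to $0$. So $(x,v)\mapsto\lambda_vx$
is a homeomorphism of modules from $\D^*(1)\times\bC$ onto
$\{b\ne0\}\subset\D(1)$. It induces a homeomorphism
\begin{equation}\label{eq:chart}
X^*\times\bC\cong N,\qquad\text{with}\quad
b(\lambda_vx)=\frac{\delta(x)\,c(x)}{1+|v|},\quad
c(\lambda_vx)=v\,b(\lambda_vx).
\end{equation}

\begin{lemma}\label{lem:rays}
For $v\ne0$, the map $\lambda_v\colon X^*\to X^*$ is an equivalence.
\end{lemma}
\begin{proof}
As $\bC^*$ is connected we may take $v=1$, so that the added point is real and
positive. Let $S$ be a nonempty finite set of rays from the origin into the open
left half-plane, and let $M_S\subset\D^*(1)$ consist of the configurations that
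miss these rays. Membership in $M_S$ is affected neither by the action of $\A$
nor by $\lambda_1$. Every configuration misses some ray, and
$M_S\cap M_{S'}=M_{S\cup S'}$. By (G1), it suffices to show that $\lambda_1$ is a
self-equivalence of each open set $(M_S)_h$.

The rays cut $\bC^*$ into open sectors. Let $\Sigma$ be the one that contains the
right half-plane, and $\Sigma'$ the (possibly empty) union of the others. Since
$\Sigma$ is an open disc, the module map
\[
M_S\longrightarrow\Conf(\Sigma')\times\D(1),\qquad
(\bz,t)\mapsto\big(\bz\cap\Sigma',\,(\bz\cap\Sigma,t)\big),
\]
is an equivalence; here $\A$ acts trivially on $\Conf(\Sigma')$. As $\D(1)_h$ is
contractible, the first component $\pi\colon(M_S)_h\to\Conf(\Sigma')$ is an
equivalence. But $\pi\circ\lambda_1=\pi$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proposition}\label{prop:charts}
For every $e\ge1$, the square $[U,W]$ of the map $j_e\colon X_e\to W$ is
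cartesian.
\end{proposition}
\begin{proof}
We check the two hypotheses of (G2). Write $\iota$ for any inclusion and
$(\eta,b)$ for the coordinates of $W$. The maps
\[
(\iota,\eta)\colon U\cap V\to V\times\bC^*,\qquad
(\iota,\eta^e/b)\colon U\cap V\to U\times\bC^*
\]
are equivalences, and the projections to $V$ and $U$ are fibrations. So the
squares $[U\cap V,V]$ and $[U\cap V,U]$ are cartesian provided that
\[
\alpha=(\iota,\eta)\colon N_e^*\to N_e\times\bC^*
\qquad\text{and}\qquad
\beta=(\iota,c/b)\colon N_e^*\to X_e^*\times\bC^*
\]
are equivalences.

By \eqref{eq:chart}, $N_e$ is the space of triples
$(x,v,\eta)\in X^*\times\bC\times\bC$ with $\eta^e=v\,b(\lambda_vx)$. In terms of
$w=\eta/|b(\lambda_vx)|^{1/e}$ this equation reads $w^e=v\,c(x)/|c(x)|$, and it
determines $v$. Thus $(x,w)$ is a homeomorphism $N_e\cong X^*\times\bC$, which
carries $N_e^*$ to $X^*\times\bC^*$. Since $\eta$ is a positive multiple of $w$,
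the map $\alpha$ is homotopic to $(x,w)\mapsto((x,w),w)$, an equivalence.

For $e=1$, \eqref{eq:chart} identifies $\beta$ with the self-map
$(x,v)\mapsto(\lambda_vx,v)$ of $X^*\times\bC^*$. It is a fiberwise equivalence
over $\bC^*$ by Lemma \ref{lem:rays}, hence an equivalence. For general $e$, the
map $\beta$ is the pullback of this one along the covering map
$X_e^*\times\bC^*\to X^*\times\bC^*$, so it is an equivalence too.
\end{proof}

\begin{proposition}\label{prop:orbits}
The square \eqref{eq:square} is cartesian, and
\[
\D(e)_h\simeq\fib(S^3\xrightarrow{e}S^3),\qquad
\D^*(e)_h\simeq S^1\times\Omega S^3.
\]
\end{proposition}
\begin{proof}
Consider the homotopy fibers over the point $(1,0)\in U$, which is fixed by $q$:
\[
\begin{tikzcd}
\fib(X_e^*\to U)\ar[r]\ar[d]&\fib(X_e\to W)\ar[d]\\
\fib(X^*\to U)\ar[r]&\fib(X\to W).
\end{tikzcd}
\]
The horizontal maps are equivalences by Proposition \ref{prop:charts}. The left
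map is an equivalence because $X_e^*\to X^*$ is the pullback of the covering map
$q\colon U\to U$. So the right map is an equivalence, and since $W$ is connected,
\eqref{eq:square} is cartesian. As $X$ is contractible, $X_e\simeq\fib(q)$.

Pasting \eqref{eq:square} with the square of Proposition \ref{prop:charts} gives
in the same way $X_e^*\simeq\fib(q\colon U\to W)$. This map is nullhomotopic,
because $U\simeq S^1$ and $W\simeq S^3$. Its homotopy fiber is therefore
$S^1\times\Omega S^3$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:2} and \ref{thm:3}]
There are module maps $\D^*(e)\to\D(e)\to\D(1)\simeq\A$, so
Lemma \ref{lem:formal}(2) applies to $\D(e)$ and $\D^*(e)$.
Proposition \ref{prop:orbits} identifies the second factors. It remains to recall
that the Hopf fibration gives $\Omega S^2\simeq S^1\times\Omega S^3$, so that
also $\Omega S^2\langle e\rangle\simeq S^1\times\Omega S^3$.
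\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Section \ref{sec:conf}, each component of $\Tel(\D(e))$ is a model for
$\bB B(e,e,\infty)$, and each component of $\Tel(\D^*(e))$ is a model for
$\bB B(de,e,\infty)$ with $d\ge2$. Restricting the map of
Lemma \ref{lem:formal}(1) to one component, and using Theorems \ref{thm:2} and
\ref{thm:3}, we obtain acyclic maps
\[
\bB B(e,e,\infty)\to\Omega^2S^3\times\fib(S^3\xrightarrow{e}S^3),\qquad
\bB B(de,e,\infty)\to\Omega^2S^3\times\Omega S^2.
\]
The targets are connected, with abelian fundamental groups $\bZ$ and $\bZ^2$.
Hence both maps are quillenizations.
\end{proof}

\end{document}
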